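# The sharp range of the homogeneous Besov and Sobolev algebra property on Lie groups of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallagher and Sire proved that $\dot B^s_{p,q}\cap L^\infty$ is an algebra on every Lie group of polynomial growth when $0<s<1$. For every such group and every sub-Laplacian, we determine exactly which $s>0$ and $1\le p,q\le\infty$ have this property. We do the same for the fractional Leibniz inequality and for homogeneous Sobolev spaces. Both properties always hold for $0<s<2$. Beyond that range the answer depends on the growth dimension and on one index $\kappa\in\{2,3,\dots,\infty\}$. Every value of $\kappa$ occurs.

## 1. Introduction

Let $G$ be a connected noncompact Lie group of polynomial growth. Let $\mathbb X=(X_i)$ be a finite family of left-invariant vector fields satisfying Hörmander's condition, and put $L=-\sum X_i^2$. Write $d$ for the Carnot–Carathéodory distance, $|x|=d(e,x)$ and $B_R=\{|x|<R\}$. The measure of $B_R$ is $V(R)$, and $V(R)\asymp R^D$ for $R\ge1$.

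Fix an even real $\varphi\in C_c^\infty(\mathbb R)$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $S_j=\varphi(2^{-j}\sqrt L)$ and $\Delta_j=S_j-S_{j-1}$. For $f\in L^\infty$ and $s>0$, let
$$\|f\|_{\dot B^s_{p,q}}=\big\|\big(2^{js}\|\Delta_jf\|_p\big)_{j\in\mathbb Z}\big\|_{\ell^q}\qquad(1\le p,q\le\infty),$$
$$\|f\|_{\dot F^s_{p,q}}=\Big\|\,\big\|(2^{js}\Delta_jf)_{j\in\mathbb Z}\big\|_{\ell^q}\Big\|_p\qquad(1<p<\infty,\ 1<q\le\infty).$$
The space $\dot F^s_{p,2}$ is the homogeneous Sobolev space, with seminorm $\|L^{s/2}f\|_p$. Writing $[f]$ for any one of these seminorms, we study two properties.

- **(Alg)** The space $\{f\in L^\infty:[f]<\infty\}$ is closed under multiplication.
- **(Leib)** $[fg]\lesssim[f]\,\|g\|_\infty+\|f\|_\infty\,[g]$ for all $f,g$ in this space.

### Previous results

Gallagher and Sire [GS, Theorem 1] proved the algebra property for $\dot B^s_{p,q}\cap L^\infty$ when $0<s<1$. For inhomogeneous spaces they also treated $s\ge1$, $1<p<\infty$. The inhomogeneous problem has since been settled for all $s>0$ by Feneuil [Fe], with extensions by Bruno, Peloso and Vallarino [BPV] and by Calzi [Ca].

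For homogeneous spaces, the best results I know are the following.

- On a general $G$, (Leib) holds for Besov spaces with $0<s<1$ [GS]. It holds for Sobolev spaces with $0<s\le1$ by Coulhon, Russ and Tardivel-Nachef [CRT]; see [BCF] for metric measure spaces.
- On nilpotent groups every $s>0$ is allowed. This is due to [CRT] for Sobolev spaces and to Bruno [Br] for Besov and Triebel–Lizorkin spaces. Bui [Bu] gives weighted versions.

Bruno's theorem assumes scale-invariant Gaussian bounds for all space derivatives of the heat kernel. By ter Elst, Robinson and Sikora [ERS], these fail at second order unless $G$ is locally the product of a compact group and a nilpotent group. Outside that class, the results above leave open $s\ge1$ for Besov spaces and $s>1$ for Sobolev spaces.

### New results

For an integer $m\ge0$, let $\mathcal P_m$ be the space of smooth $P:G\to\mathbb C$ such that $|P(x)|\lesssim(1+|x|)^m$ and $L^kP=0$ for some $k$. Put $\mathcal P_m=0$ for $m<0$ and $\mathcal P=\bigcup_m\mathcal P_m$. Define
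$$\kappa=\kappa(G,\mathbb X)=\inf\{a+b:\ \mathcal P_a\cdot\mathcal P_b\not\subset\mathcal P\},\qquad\inf\emptyset=\infty,$$
$$s_*=\max\Big\{\kappa,\ \frac12\Big(\kappa+\frac Dp\Big)\Big\},\qquad q_*=\begin{cases}2p&\text{if }\kappa p\le D,\\ p&\text{if }\kappa p>D.\end{cases}$$

**Theorem A.** *Let $s>0$.*

1. *For $\dot B^s_{p,q}$, (Leib) holds if and only if $s<\kappa$, or $s=\kappa$ and $q\le p$.*
2. *For $\dot B^s_{p,q}$ with $p<\infty$, (Alg) holds if and only if $s<s_*$, or $s=s_*$ and $q\le q_*$. For $p=\infty$ it always holds.*
3. *For $\dot F^s_{p,q}$, and in particular for Sobolev spaces, (Leib) holds if and only if $s\le\kappa$, and (Alg) holds if and only if $s\le s_*$.*

**Theorem B.**

1. *We have $\kappa\in\{2,3,\dots,2r\}\cup\{\infty\}$, where $r$ is the step of the nilpotent group $N$ attached to $G$ in (F3) below.*
2. *If $G$ is nilpotent modulo a compact normal subgroup, then $\kappa=\infty$ for every $\mathbb X$. Otherwise $\kappa=2$ for some $\mathbb X$.*
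3. *For every $r\ge1$ there is a solvable group on which each of the values $2,3,\dots,2r,\infty$ is attained by some $\mathbb X$.*

Thus both properties hold for $0<s<2$ on every $G$, for all $p$ and $q$, and the number $2$ is optimal.

For example, take the motion group $\mathbb C\rtimes\mathbb T$ with $X_1=\partial_\theta$ and $X_2=\cos\theta\,\partial_x+\sin\theta\,\partial_y$. For $z=x+iy$ we have $Lz=0$, while $L(z^2)=-2e^{2i\theta}$ is an eigenfunction with eigenvalue $4$. So $\kappa=D=2$, and $\dot B^s_{p,q}\cap L^\infty$ is not an algebra for any $s>2$ and $p<\infty$.

The proof shows that a product of two functions of frequency $\varepsilon\ll1$ can have a component of size $\varepsilon^\kappa$ at frequency about $1$, and that this is the only obstruction.

The corrected monomials of Section 3 and Proposition 4 are variants of Alexopoulos's corrected polynomials and Taylor formula [Al], which build on Avellaneda and Lin [AL]. We prove the forms we need directly. Section 5 uses Bony's paraproduct idea and Hedberg's pointwise interpolation argument.

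## 2. Standard facts

Let $\mathscr S$ denote the even Schwartz functions on $\mathbb R$. Put
$$\mathcal M_jf(x)=\frac1{V(2^{-j})}\int_G\big(1+2^jd(x,y)\big)^{-\nu}|f(y)|\,dy,$$
where $\nu$ is as large as the context requires. The operators $\mathcal M_j$ are uniformly bounded on every $L^p$ and are dominated by the Hardy–Littlewood maximal operator. Moreover $\mathcal M_{j+1}f\asymp\mathcal M_jf$, and
$$\|\mathcal M_jf\|_\infty\lesssim2^{jD/p}\|f\|_p\qquad(j\le0).\tag{1}$$

**(F1)** For $F\in\mathscr S$, the operator $F(2^{-j}\sqrt L)$ is right convolution with a Schwartz function of integral $F(0)$. For every word $X^I$ in the $X_i$,
$$|X^IF(2^{-j}\sqrt L)f|\lesssim\begin{cases}2^{j|I|}\mathcal M_jf&\text{if }j\ge0\text{ or }|I|\le1,\\ \mathcal M_jf&\text{otherwise.}\end{cases}$$
The constants are uniform for $F$ in bounded subsets of $\mathscr S$. In particular, the functional calculus extends to tempered distributions.

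For $I=\emptyset$ this is [KP, Theorem 3.4]. The derivative bounds follow by factoring out
$$(1+4^{-j}L)^{-k}=\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-t}e^{-t4^{-j}L}\,dt$$
with $k$ large. One then uses the Gaussian bounds for all derivatives of the heat kernel at small times [VSC], and for first derivatives at all times [SC].

**(F2)** If $\operatorname{supp}\widehat F\subset[-R,R]$, then the convolution kernel of $F(\sqrt L)$ is supported in $\overline{B_R}$. This is finite propagation speed [Si].

**(F3)** There are a simply connected nilpotent Lie group $N$, a compact group $K$ of automorphisms of $N$, and a continuous homomorphism $(\pi,\sigma):G\to N\rtimes K$ with compact kernel and closed cocompact image. This is Losert's embedding theorem [Lo], applied to $G$ modulo its maximal compact normal subgroup.

Identify $N$ with its Lie algebra $\mathfrak n$, and fix a $K$-invariant inner product. Let $\mathfrak v_i$, $1\le i\le r$, be the orthogonal complement of $\mathfrak n^{i+1}$ in $\mathfrak n^i$, where $(\mathfrak n^i)$ is the lower central series. Choose linear coordinates $z_i$ adapted to $\mathfrak n=\bigoplus\mathfrak v_i$, and give $z_i$ the weight $w_i$ of its layer. Put
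$$\|z\|=\max_i|z_i|^{1/w_i},\qquad\delta_Rz=(R^{w_i}z_i)_i,\qquad|\alpha|=\sum_iw_i\alpha_i.$$

**(F4)** We have $1+d(x,y)\asymp1+\|\pi(x)^{-1}\pi(y)\|$.

Indeed, $G$ acts properly, cocompactly and isometrically on $N$ with its left-invariant Riemannian metric. So the orbit map $\pi$ is a quasi-isometry, and $1+d_N(0,z)\asymp1+\|z\|$ by Guivarc'h [Gu].

**Lemma 1.** *For $P\in\mathcal P$ and $F\in\mathscr S$,*
$$F(\sqrt L)P=\sum_{l\ge0}\frac{F^{(2l)}(0)}{(2l)!}L^lP.$$
*In particular $S_jP=P$. Moreover $L\mathcal P_m\subset\mathcal P_{m-2}$.*

*Proof.* Suppose $L^kP=0$. If $F$ vanishes to order $2k$ at $0$, then $F=\lambda^{2k}\tilde F$ with $\tilde F\in\mathscr S$, so $F(\sqrt L)P=0$. Hence $S_jP$ is independent of $j$, and letting $j\to+\infty$ gives $S_jP=P$. The formula follows by subtracting from $F$ the product of $\varphi$ and a Taylor polynomial of $F$.

For $P\in\mathcal P_m$ and $j\le0$, (F1) gives $|LP(x)|=|LS_jP(x)|\lesssim4^j(2^{-j}+|x|)^m$. Take $2^{-j}\asymp1+|x|$ if $m\ge2$, and let $j\to-\infty$ if $m<2$. ∎

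## 3. Corrected monomials

Let $\xi_i(x)$ be the coordinates of $\pi(x)$. Let $\mathcal T$ be the complex algebra generated by $1$ and the matrix entries of $\sigma(x)$. Put
$$\mathcal R_m=\sum_{|\alpha|\le m}\mathcal T\xi^\alpha,\qquad\mathcal R=\bigcup_m\mathcal R_m.$$
Then $\mathcal R_a\mathcal R_b\subset\mathcal R_{a+b}$. By (F4), the elements of $\mathcal R_m$ are $O((1+|x|)^m)$.

The Baker–Campbell–Hausdorff formula has the form
$$(zz')_i=z_i+z_i'+\sum_{\alpha,\gamma\ne0,\ |\alpha|+|\gamma|\le w_i}c^i_{\alpha\gamma}\,z^\alpha z'^\gamma.\tag{2}$$
Since $\pi(xy)=\pi(x)\cdot\sigma(x)\pi(y)$, the left and right translates of any element of $\mathcal R$ span a finite-dimensional space. Thus $L$ is locally finite on $\mathcal R$. Differentiating at $y=e$ gives $X\xi_i\in\mathcal R_{w_i-1}$ for every left-invariant field $X$. Consequently
$$L(a\xi^\alpha)-(La)\xi^\alpha\in\mathcal R_{|\alpha|-1}\qquad(a\in\mathcal T).\tag{3}$$

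In a finite-dimensional unitary representation $\tau$ of $G$, the matrix $-\sum d\tau(X_i)^2$ is nonnegative, and its kernel consists of the $G$-fixed vectors. Applying this to tensor powers of $\sigma$ shows that $\mathcal T$ is spanned by $1$ and by eigenfunctions of $L$ with positive eigenvalues.

Let $\Pi$ be the projection of $\mathcal R$ onto the generalized kernel of $L$, along the other generalized eigenspaces. On any finite-dimensional subspace, $\Pi=\vartheta(L)$ for some polynomial $\vartheta$ with $\vartheta(0)=1$. Define
$$P_\alpha=\Pi\xi^\alpha,\qquad\mathcal Q_m=\Pi\mathcal R_m\subset\mathcal R_m\cap\mathcal P_m.$$

**Lemma 2.** *We have $P_\alpha-\xi^\alpha\in\mathcal R_{|\alpha|-1}$, and the $P_\alpha$ with $|\alpha|\le m$ span $\mathcal Q_m$.*

*Proof.* The first claim follows from (3) and $\vartheta(0)=1$. For the second, use induction on $m$. Let $|\alpha|=m$, let $a\in\mathcal T$ satisfy $La=\lambda a$ with $\lambda>0$, and put $u=\Pi(a\xi^\alpha)$. By (3), $Lu\equiv\lambda u$ modulo the $L$-invariant space $\mathcal Q_{m-1}$. Since $L^ku=0$ for some $k$, it follows that $u\in\mathcal Q_{m-1}$. ∎

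**Lemma 3.**

*(i) For each $m$ and all sufficiently large $R$,*
$$\sup_{B_R}\Big|\sum_{|\alpha|\le m}c_\alpha P_\alpha\Big|\asymp\max_\alpha|c_\alpha|R^{|\alpha|}.$$

*(ii) For each $\eta>0$ there is $C_\eta$ with the following property. If $R\ge C_\eta$ and $u$ is $R^{-1}$-Lipschitz on $B_R$ with $|u|\le1$, then there are coefficients $|c_\alpha|\le C_\eta$ such that*
$$\Big|u-\sum_{|\alpha|\le C_\eta}c_\alpha R^{-|\alpha|}P_\alpha\Big|\le\eta\quad\text{on }B_R.$$

*Proof.* Put $\pi_R=\delta_{1/R}\circ\pi$. By (F4), the sets $\pi_R(B_R)$, $R\ge1$, lie in a fixed cube. By Lemma 2,
$$R^{-|\alpha|}P_\alpha=\pi_R^\alpha+O(1/R)\quad\text{on }B_R.\tag{4}$$
By (2), the group laws $z*_Rz'=\delta_{1/R}(\delta_Rz\cdot\delta_Rz')$ are polynomial maps whose coefficients are bounded for $R\ge1$.

(i) Let $z$ lie in a small fixed ball $\Omega$ about $0$. By cocompactness there is $x\in G$ with $\pi(x)=\delta_Rz\cdot c$, where $c$ lies in a fixed compact set. Then $\pi_R(x)=z*_R\delta_{1/R}c=z+O(1/R)$. By (F4), $x\in B_R$ if $\Omega$ is small and $R$ is large. Now use (4) and the equivalence of norms on polynomials of bounded degree on $\Omega$.

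(ii) We may assume that $u$ is real. On the cube, $|(-z)*_Rz'|\lesssim|z-z'|$ in Euclidean norm. So (F4) gives
$$|u(x)-u(y)|\le C/R+C|\pi_R(x)-\pi_R(y)|^{1/r}\qquad(x,y\in B_R).$$
The function
$$\tilde u(z)=\inf_{y\in B_R}\big(u(y)+C|z-\pi_R(y)|^{1/r}\big)$$
therefore satisfies $|u-\tilde u\circ\pi_R|\le C/R$ on $B_R$. On the cube, all the functions $\tilde u$ are uniformly bounded and uniformly Hölder. By the Arzelà–Ascoli and Weierstrass theorems, each is within $\eta/2$ of a polynomial from a finite list depending only on $\eta$. Apply (4). ∎

Lemma 3(i) shows that $\mathcal Q_m\cap\mathcal P_{m-2}=\mathcal Q_{m-2}$. Hence Lemma 1 gives
$$L\mathcal Q_m\subset\mathcal Q_{m-2}.\tag{5}$$

## 4. Bernstein inequalities at large scales

**Proposition 4.** *Let $m\ge0$, and let $\mu$ be a compactly supported distribution that annihilates $\mathcal Q_{m-1}$. Then, for every function $f$ of polynomial growth,*
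$$|\mu(S_jf)|\lesssim2^{jm}\mathcal M_jf(e)\qquad(j\le1).$$

*Proof.* Choose $\Phi\in\mathscr S$ with $\Phi(0)=1$ and $\operatorname{supp}\widehat\Phi\subset[-1,1]$. The entire functions $\Phi_k(\lambda)=\prod_{l=0}^k\Phi(2^{-l}\lambda)$ converge locally uniformly on $\mathbb C$. Define
$$\mu_k(f)=\mu\big(\Phi_k(2^k\sqrt L)f\big),\qquad R=2^{k+2}.$$
By (F2), for large $k$, $\mu_k$ is a smooth density supported in $B_R$. By Lemma 1,
$$\mu_k(P_\alpha)=\sum_l\frac{\Phi_k^{(2l)}(0)}{(2l)!}\,4^{kl}\mu(L^lP_\alpha).$$
By (5), only terms with $2l\le|\alpha|-m$ can be nonzero. Hence
$$|\mu_k(R^{-|\alpha|}P_\alpha)|\le C_\alpha R^{-m}.\tag{6}$$

Let $|f|\le1$. Then $\mu_{k+1}(f)=\mu_k(u)$ with $u=\Phi(2^{k+1}\sqrt L)f$. By (F1), $u/C_0$ satisfies the hypotheses of Lemma 3(ii) for a fixed constant $C_0$. That lemma and (6) give, for all large $k$,
$$\|\mu_{k+1}\|_1\le C_0\eta\,\|\mu_k\|_1+C'_\eta2^{-km}.$$
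Choose $\eta$ with $C_0\eta=2^{-m-1}$. Iteration gives $\|\mu_k\|_1\lesssim2^{-km}$.

Choose an integer $c\ge0$ such that $|\Phi_k|\ge1/2$ on the complex disc $|\lambda|\le2^{2-c}$ for all $k$. The functions $F_k(\lambda)=\varphi(\lambda)/\Phi_k(2^{-c}\lambda)$ are bounded in $\mathscr S$. For $j=-k-c$ we have $S_j=\Phi_k(2^k\sqrt L)F_k(2^{-j}\sqrt L)$. Thus, for large $k$,
$$|\mu(S_jf)|\le\|\mu_k\|_1\sup_{B_R}|F_k(2^{-j}\sqrt L)f|\lesssim2^{jm}\mathcal M_jf(e).$$
The finitely many remaining $j$ are covered by (F1), since $\mu$ has finite order. ∎

Apply the proposition to $f=P\in\mathcal P_{m-1}$. It gives $|\mu(P)|\lesssim2^j$ for all $j\le0$, so $\mu(P)=0$. Since $\mathcal Q_{m-1}$ is finite-dimensional and $\mu$ is an arbitrary annihilator, $P\in\mathcal Q_{m-1}$. Therefore
$$\mathcal P_m=\mathcal Q_m=\Pi\mathcal R_m\subset\mathcal R_m.\tag{7}$$
In particular $\mathcal P_0=\mathbb C$, and so $\kappa\ge2$.

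Let $J_m$ be the space of left-invariant differential operators that annihilate $\mathcal P_{m-1}$. Thus $J_0$ contains all of them, $X_i\in J_1$, and $L^M\in J_{2M}$. Proposition 4 and left invariance give
$$|AS_jf|\lesssim2^{jm}\mathcal M_jf\qquad(A\in J_m,\ j\le1).\tag{8}$$

**Lemma 5.** *Let $\beta(u,v)=\sum_iA_iu\cdot A_i'v$ be a finite sum with $A_i,A_i'\in J_0$. Suppose that $\beta$ vanishes on $\mathcal P_a\times\mathcal P_b$ whenever $a+b<n$, where $n\ge2$. Then $\beta$ can be rewritten in the same form with*
$$A_i\in J_{a_i},\qquad A_i'\in J_{n-a_i},\qquad0\le a_i\le n.$$
*If the original operators all lie in $J_1$, one can take $1\le a_i\le n-1$.*

*Proof.* Let $\mathcal E$ be the span of the original operators. Choose a basis $(E_i)$ of $\mathcal E$ and integers $0\le e_i\le n$ such that $\{E_i:e_i\ge a\}$ spans $\mathcal E\cap J_a$ for each $a\le n$.

Let $a<n$. Since $\mathcal P_a$ is invariant under left translations, the functionals $P\mapsto E_iP(e)$ with $e_i\le a$ are linearly independent on $\mathcal P_a$. The others vanish on $\mathcal P_a$. So for $e_i<n$ there is $Q_i\in\mathcal P_{e_i}$ with $E_lQ_i(e)=\delta_{il}$ for all $l$.

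Write $\beta(u,v)=\sum b_{il}E_iu\,E_lv$. If $e_i+e_l<n$, then $b_{il}=\beta(Q_i,Q_l)(e)=0$. Both assertions follow, because the spaces $J_a$ decrease. ∎

## 5. Theorem A: sufficiency

Fix an integer $M$ with $2M>s$, and also $2M\ge\kappa$ if $\kappa<\infty$. Put $n=\min(\kappa,2M)$ and $\varepsilon=\min(s,2M-s)$. For $f,g\in L^\infty$ define
$$f_j=\mathcal M_j\Delta_jf,\qquad g_j=\mathcal M_j\Delta_jg,\qquad U_j=\|g\|_\infty f_j+\|f\|_\infty g_j,$$
$$W_af=\sum_{j\le0}2^{ja}f_j,\qquad E=\sum_{a=1}^{n-1}W_af\cdot W_{n-a}g.$$

**Proposition 6.** *For every $k\in\mathbb Z$,*
$$2^{ks}|\Delta_k(fg)|\lesssim\sum_{j\in\mathbb Z}2^{-\varepsilon|j-k|}\mathcal M_k(2^{js}U_j)+2^{-\varepsilon|k|}\mathcal M_kE.\tag{9}$$

*Proof.* Since $\Delta_j=S_{j+1}\Delta_j$, (8) gives
$$|AS_jf|\lesssim2^{ja}\|f\|_\infty,\qquad|A\Delta_jf|\lesssim2^{ja}f_j\qquad(A\in J_a,\ j\le0).\tag{10}$$
By (F1), the same bounds hold for $j\ge0$ with $A=X^I$ and $a=|I|$. Telescoping and (10) give
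$$|AS_0f|\lesssim W_af\qquad(A\in J_a,\ a\ge1).\tag{11}$$

Put
$$T_j=S_jf\,S_jg-S_{j-1}f\,S_{j-1}g=\Delta_jf\,S_jg+S_{j-1}f\,\Delta_jg.$$
As $j\to+\infty$, $S_jf\,S_jg\to fg$ boundedly and almost everywhere. As $j\to-\infty$, (10) gives $\|L(S_jf\,S_jg)\|_\infty\to0$, and hence $\Delta_k(S_jf\,S_jg)\to0$. Therefore $\Delta_k(fg)=\sum_j\Delta_kT_j$.

We claim that there is $k_0\le0$, independent of $f$ and $g$, such that
$$|\Delta_kT_j|\lesssim\min\big(1,2^{2M(j-k)}\big)\,\mathcal M_kU_j\qquad\text{if }j>0\text{ or }k\le k_0.\tag{12}$$

For $j\ge k$ this follows from $|T_j|\lesssim U_j$. For $0<j<k$, the ordinary product rule gives $|L^MT_j|\lesssim2^{2Mj}U_j$. We combine this with the following consequence of (F1):
$$|\Delta_kh|\lesssim2^{-2Mk}\mathcal M_k(L^Mh).\tag{13}$$

It remains to treat $j<k\le k_0$. The products $\mathcal P_a\mathcal P_b$ with $a+b<2M$ span a finite-dimensional subspace of $\mathcal R_{2M-1}$. Choose a polynomial $\vartheta$ with $\vartheta(0)=1$ and $\vartheta(L)=\Pi$ on this subspace. By (7) and Lemma 1, the operator
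$$\beta(u,v)=L^M\vartheta(L)(uv)$$
vanishes on $\mathcal P_a\times\mathcal P_b$ whenever $a+b<2M$. Lemma 5 and (10) therefore give
$$|L^M\vartheta(L)T_j|\lesssim2^{2Mj}U_j\qquad(j\le0).$$
Choose $k_0$ so that $|\vartheta|\ge1/2$ on $[0,4^{k_0+1}]$. For $k\le k_0$,
$$\Delta_k=2^{-2Mk}F_k(2^{-k}\sqrt L)\,L^M\vartheta(L),\qquad F_k(\lambda)=\frac{\varphi(\lambda)-\varphi(2\lambda)}{\lambda^{2M}\vartheta(4^k\lambda^2)}.$$
These $F_k$ are bounded in $\mathscr S$. This proves (12).

The terms not covered by (12) have $k>k_0$ and $j\le0$. Their sum is $\Delta_k(S_0f\,S_0g)$. Consider
$$\beta'(u,v)=L^M(uv)-uL^Mv-vL^Mu.$$
This is a linear combination of terms $X^Iu\,X^{I'}v$ with $|I|,|I'|\ge1$. By the definition of $\kappa$ and Lemma 1, it vanishes on $\mathcal P_a\times\mathcal P_b$ whenever $a+b<n$. Lemma 5 and (11) give
$$|L^M(S_0f\,S_0g)|\lesssim\sum_{j\le0}2^{2Mj}U_j+E.$$
Apply (13), noting that $j-k\le|k_0|$ in this range. Together with (12), this proves (9). ∎

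Take norms in (9), using the Fefferman–Stein inequality [GLY] in the case of $\dot F^s_{p,q}$. For every $s>0$ we obtain
$$[fg]\lesssim[f]\,\|g\|_\infty+\|f\|_\infty\,[g]+\|E\|_p.\tag{14}$$
To estimate $E$, put $H_tf=\sup_{j\le0}2^{jt}f_j$.

**The Leibniz inequality.** For $0<a<n$,
$$W_af\lesssim\sum_{j\in\mathbb Z}2^{ja}\min\big(\|f\|_\infty,2^{-jn}H_nf\big)\lesssim\|f\|_\infty^{1-a/n}(H_nf)^{a/n}.$$
By the weighted arithmetic–geometric mean inequality,
$$E\lesssim\|g\|_\infty H_nf+\|f\|_\infty H_ng.$$
Now
$$\|H_nf\|_p\lesssim\big\|\big(2^{jn}\|\Delta_jf\|_p\big)_{j\le0}\big\|_{\ell^p}.$$
This is at most $C\|f\|_{\dot B^s_{p,q}}$ if $s<n$, or if $s=n$ and $q\le p$. The maximal theorem also gives $\|H_nf\|_p\lesssim\|f\|_{\dot F^s_{p,q}}$ for $s\le n$. Since $n=\kappa$ when $\kappa$ is finite, and $n>s$ otherwise, (14) proves (Leib) in all the stated cases.

**The remaining cases of (Alg).** For $p=\infty$, use (14) and $E\lesssim\|f\|_\infty\|g\|_\infty$. For finite $p$ with $\kappa p>D$, the range of (Alg) is that of (Leib), which is already proved.

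So let $\kappa p\le D$. Then $n=\kappa\le s_*\le D/p$. For $1\le a\le\kappa-1$ put
$$\theta_a=\frac{p(s_*-a)}D\in(0,1),\qquad\frac1{p_a}=\frac{1-\theta_a}p.$$
Since $2s_*=\kappa+D/p$, we have $1/p_a+1/p_{\kappa-a}=1/p$.

*Besov spaces.* With $t_j=2^{-jD/p}$, (1) gives
$$t_j^{-\theta_a}\max\big(\|2^{ja}f_j\|_p,\ t_j\|2^{ja}f_j\|_\infty\big)\lesssim2^{js_*}\|\Delta_jf\|_p\qquad(j\le0).$$
The $J$-method of real interpolation and the identity $(L^p,L^\infty)_{\theta_a,2p}=L^{p_a,2p}$ [BL, Chapters 3 and 5] yield
$$\|W_af\|_{L^{p_a,2p}}\lesssim\big\|\big(2^{js_*}\|\Delta_jf\|_p\big)_{j\le0}\big\|_{\ell^{2p}}.$$
The right side is at most $C[f]$ if $s<s_*$, or if $s=s_*$ and $q\le2p$. Hölder's inequality in Lorentz spaces gives $L^{p_a,2p}\cdot L^{p_{\kappa-a},2p}\subset L^p$. Hence $\|E\|_p\lesssim[f][g]$.

*Triebel–Lizorkin spaces.* Let $s\le s_*$ and $[f]\le1$. Then $\|H_{s_*}f\|_p\lesssim1$, and (1) gives
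$$W_af\lesssim\sum_{j\le0}2^{j(a-s_*)}\min\big(H_{s_*}f,\ 2^{jD/p}\big)\lesssim(H_{s_*}f)^{1-\theta_a}.$$
By homogeneity $\|W_af\|_{p_a}\lesssim[f]$. Hölder's inequality again gives $\|E\|_p\lesssim[f][g]$.

In both cases (14) proves (Alg). ∎

## 6. Theorem A: necessity

Assume $\kappa<\infty$, and fix $s>0$ and $1\le p\le\infty$.

**Lemma 7.** *Let $R_1,\dots,R_\ell\ge R_0$ be distinct powers of $2$, where $R_0$ is a sufficiently large constant. Let $0<t_i\le1$, and let $m_i$ be positive integers. There are Schwartz functions $f,g$ with $\|f\|_\infty+\|g\|_\infty\lesssim1$ such that, for all $q$,*
$$\|f\|_{\dot B^s_{p,q}}+\|g\|_{\dot B^s_{p,q}}\lesssim\big\|\big(t_im_i^{1/p}R_i^{D/p-s}\big)_i\big\|_{\ell^q},$$
$$\|fg\|_{\dot B^s_{p,\infty}}\gtrsim\big\|\big(t_i^2m_i^{1/p}R_i^{D/p-\kappa}\big)_i\big\|_{\ell^p}.$$
*The constants do not depend on $\ell$, $R_i$, $t_i$ or $m_i$.*

*Proof.* Take $P\in\mathcal P_a$ and $Q\in\mathcal P_b$ with $a+b=\kappa$ and $PQ\notin\mathcal P$. Let $M$ be as in Section 5. Then $Z=L^M(PQ)\ne0$. Lemma 5 applies with $n=\kappa$ to both $L^M(uv)$ and $L^{M+1}(uv)$.

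*Step 1: the size of $Z$.* Let $R=2^{-j}\ge1$. Since $S_jP=P$, (8) gives
$$|A(R^{-a}P)|\lesssim R^{-c}\quad\text{on }B_R\qquad(A\in J_c),\tag{15}$$
and likewise for $R^{-b}Q$. By Lemma 5, $|Z|\lesssim1$ on every $B_R$, so $Z$ is bounded.

The left translates of $Z\in\mathcal R$ span a finite-dimensional space of bounded functions. On this space the sup norm is equivalent to the $L^1(B_\rho)$ norm for some $\rho$. Hence $\int_{xB_\rho}|Z|\gtrsim1$ uniformly in $x$. Integrate over $x\in B_{R/2}$ and apply Hölder's inequality to get
$$\|Z\|_{L^p(B_R)}\gtrsim R^{D/p}\qquad(R\ge R_0).\tag{16}$$

*Step 2: one bump.* For $\Lambda\ge2$ put
$$u_R=R^{-a}S_j(\mathbf 1_{B_{\Lambda R}}P),\qquad v_R=R^{-b}S_j(\mathbf 1_{B_{\Lambda R}}Q).$$
Take $\nu\ge\kappa+D+1$. For $A\in J_c$, (8) gives, on $B_R$,
$$|A(u_R-R^{-a}P)|\lesssim R^{-c-D}\int_{|y|\ge\Lambda R}(|y|/R)^{a-\nu}\,dy\lesssim\Lambda^{-1}R^{-c}.$$
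The same holds for $v_R-R^{-b}Q$. By Lemma 5 and (15),
$$|L^M(u_Rv_R)-R^{-\kappa}Z|\le C\Lambda^{-1}R^{-\kappa}\quad\text{on }B_R,$$
with $C$ independent of $\Lambda$. Fix $\Lambda$ large. Then (16) gives $\|L^M(u_Rv_R)\|_p\gtrsim R^{D/p-\kappa}$.

With $\Lambda$ fixed, (8) gives $\|Au_R\|_t+\|Av_R\|_t\lesssim R^{D/t-c}$ for $A\in J_c$ and $1\le t\le\infty$. Hence $\|L^{M+1}(u_Rv_R)\|_p\lesssim R^{D/p-\kappa}$ by Lemma 5. For Schwartz $h$,
$$\|h-S_lh\|_p\le\sum_{k>l}\|\Delta_kh\|_p\lesssim4^{-l}\|Lh\|_p.$$
We can therefore fix $l$, independent of $R$, such that $T=S_lL^M$ satisfies
$$\|T(u_Rv_R)\|_p\gtrsim R^{D/p-\kappa}.\tag{17}$$
The operator $T$ is bounded on $L^p$ and commutes with left translations. Since $2M>s$, for bounded $h$ we also have
$$\|Th\|_p\lesssim\sum_{k\le l}2^{2Mk}\|\Delta_kh\|_p\lesssim\|h\|_{\dot B^s_{p,\infty}}.\tag{18}$$

*Step 3: many bumps.* Let $f^{(i)}$ be the sum of $m_i$ left translates of $t_iu_{R_i}$, and let $g^{(i)}$ be the sum of the same translates of $t_iv_{R_i}$. Put $f=\sum f^{(i)}$ and $g=\sum g^{(i)}$. Let the mutual distances between all the translation points tend to infinity.

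In this limit, the $L^p$ norm of a sum of translates of finitely many Schwartz functions tends to the $\ell^p$ norm of their individual $L^p$ norms. This includes $p=\infty$. Products of functions attached to different points tend to $0$ in $L^p$. So, for sufficiently separated points,
$$\|f\|_\infty\lesssim1,\qquad\|f^{(i)}\|_p\lesssim t_im_i^{1/p}R_i^{D/p},$$
and (17) and (18) give the lower bound for $fg$.

Finally, $\Delta_kf^{(i)}=0$ when $2^kR_i\ge4$. Hence
$$2^{ks}\|\Delta_kf\|_p\lesssim\sum_{i:\ 2^kR_i<4}(2^kR_i)^s\,t_im_i^{1/p}R_i^{D/p-s}.$$
Young's inequality on $\mathbb Z$ gives the upper bound for $f$. The same argument applies to $g$. ∎

The space in (Alg) is complete for the norm $\|f\|_\infty+[f]$ and embeds in $L^\infty$. By the closed graph and uniform boundedness theorems, (Alg) implies
$$[fg]\lesssim(\|f\|_\infty+[f])(\|g\|_\infty+[g]).\tag{19}$$

Apply Lemma 7 with the following choices. In rows 2–6, $p<\infty$.

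| | Range | Choice | $[f]+[g]\lesssim$ | $[fg]\gtrsim$ |
|---|---|---|---|---|
| 1 | $s>\kappa$ | $\ell=t=m=1$ | $R^{D/p-s}$ | $R^{D/p-\kappa}$ |
| 2 | $s=\kappa$, $q>p$ | $t_i=1$, $m_i^{1/p}R_i^{D/p-\kappa}\asymp\lambda$ | $\lambda\ell^{1/q}$ | $\lambda\ell^{1/p}$ |
| 3 | $s>s_*$, $s\ge D/p$ | $\ell=t=1$, $m=\lceil R^{sp-D}\rceil$ | $1$ | $R^{s-\kappa}$ |
| 4 | $s_*<s<D/p$ | $\ell=m=1$, $t=R^{s-D/p}$ | $1$ | $R^{2s-\kappa-D/p}$ |
| 5 | $s=s_*$, $\kappa p>D$, $q>p$ | $t_i=1$, $m_i^{1/p}R_i^{D/p-\kappa}\asymp\ell^{-1/q}$ | $1$ | $\ell^{1/p-1/q}$ |
| 6 | $s=s_*$, $\kappa p\le D$, $q>2p$ | $m_i=1$, $t_i=\ell^{-1/q}R_i^{s-D/p}$ | $1$ | $\ell^{1/p-2/q}$ |

In row 2, suitable integers $m_i$ exist once $\lambda\ge\max_iR_i^{D/p-\kappa}$. In row 5 they exist once the $R_i$ are large, because $D/p-\kappa<0$.

Let $R\to\infty$ or $\ell\to\infty$. Rows 1 and 2 contradict (Leib), and rows 3–6 contradict (19). This proves necessity for Besov spaces.

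Rows 1, 3 and 4 do not depend on $q$. Since $\dot B^s_{p,1}\subset\dot F^s_{p,q}\subset\dot B^s_{p,\infty}$, they also prove necessity for $\dot F^s_{p,q}$. Theorem A is proved. ∎

## 7. Proof of Theorem B

**Part 1.** We have already shown that $\kappa\ge2$. Put $h_i=\Pi\xi_i\in\mathcal P_{w_i}$. Since $w_i\le r$, it suffices to prove the finite criterion
$$\kappa=\inf\{w_i+w_j:\ h_ih_j\notin\mathcal P\}.\tag{20}$$
The inequality $\le$ is immediate. Suppose that $\kappa<\infty$ and that $h_ih_j\in\mathcal P$ whenever $w_i+w_j\le\kappa$.

By the definition of $\kappa$, a product of elements of $\mathcal P$ of total degree $m<\kappa$ lies in $\mathcal P_m$. Also $h^\alpha-P_\alpha\in\mathcal R_{|\alpha|-1}$ by Lemma 2. Induction and (7) show that, for $m<\kappa$, the monomials $h^\alpha$ with $|\alpha|\le m$ span $\mathcal P_m$.

Let $\Gamma(u,v)=\sum X_iu\,X_iv$. For $w_i+w_j\le\kappa$,
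$$2\Gamma(h_i,h_j)=h_iLh_j+h_jLh_i-L(h_ih_j)\in\mathcal P_{w_i+w_j-2}.$$
For $F(z)=z^\alpha$ with $|\alpha|\le\kappa$, the chain rule gives
$$Lh^\alpha=\sum_i\partial_iF(h)\,Lh_i-\sum_{i,j}\partial_i\partial_jF(h)\,\Gamma(h_i,h_j).$$
Each nonzero term is a product of elements of $\mathcal P$ of total degree at most $\kappa-2$. Thus $Lh^\alpha\in\mathcal P$, and so $h^\alpha\in\mathcal P$. It follows that $\mathcal P_a\mathcal P_b\subset\mathcal P$ whenever $a,b\ge1$ and $a+b=\kappa$. This contradicts the definition of $\kappa$ and proves (20).

**Part 2.** Suppose $G$ is nilpotent modulo a compact normal subgroup. A connected nilpotent Lie group is simply connected modulo its maximal torus, which is central. So we may take $K$ trivial in (F3). Then $\mathcal T=\mathbb C$, and (3) and (7) give $\mathcal P=\mathcal R$. This is an algebra, so $\kappa=\infty$.

Otherwise $\sigma$ is nontrivial. It acts nontrivially on $\mathfrak v_1$, since $\mathfrak v_1$ generates $\mathfrak n$. Let $\mathfrak w\ne0$ be the orthogonal complement in $\mathfrak v_1$ of the $\sigma(G)$-fixed vectors. Let $\tau=\sigma|_{\mathfrak w}$, and let $b(x)$ be the $\mathfrak w$-component of $\pi(x)$. Then
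$$b(xy)=b(x)+\tau(x)b(y),$$
and $b$ is unbounded by cocompactness.

We claim that some $Y$ in the Lie algebra $\mathfrak g$ of $G$ satisfies $d\tau(Y)=0$ and $w:=db(Y)\ne0$. If not, $db$ descends to a $1$-cocycle of the reductive algebra $d\tau(\mathfrak g)\subset\mathfrak{so}(\mathfrak w)$. The cohomology of a reductive Lie algebra with values in a finite-dimensional semisimple module without invariants vanishes [HS, Theorem 10]. Hence $b(x)=\tau(x)v-v$ for some $v$. This is bounded, a contradiction.

Fix any $\mathbb X$. We have $Lb(x)=\tau(x)v_0$ for some $v_0$, and $-\sum d\tau(X_i)^2$ is invertible on $\mathfrak w$. So there is $v$ with $L(b+\tau(\cdot)v)=0$. The function $h(x)=\langle b(x)+\tau(x)v,w\rangle$ has at most linear growth and satisfies
$$Lh=0,\qquad Yh(x)=\langle\tau(x)w,w\rangle,\qquad Y^2h=0.$$
Thus $h\in\mathcal P_1$ both for $L$ and for $L'=L-Y^2$.

If both operators had $\kappa>2$, then $L(h^2)$ and $L'(h^2)$ would be constant. Their difference $2\langle\tau(x)w,w\rangle^2$ would then be constant too. Since $G$ is connected, $w$ would be fixed by $\tau$, which is impossible. So $\kappa=2$ for $\mathbb X$ or for $(\mathbb X,Y)$.

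**Part 3.** Let $G=\mathbb C^r\rtimes(\mathbb R\times\mathbb T)$, where $(t,\theta)$ acts by $e^{i\theta}e^{t\Sigma}$. Here $\Sigma e_j=e_{j+1}$ for $j<r$ and $\Sigma e_r=0$. Then $G=N\rtimes\mathbb T$, where $N=\mathbb C^r\rtimes\mathbb R$ has step $r$.

Give $t$ weight $1$, and give $z_j$ and $\bar z_j$ weight $j$. Let $\mathcal V_m$ be the space of polynomials in $t,z,\bar z$ of weighted degree at most $m$. The change to exponential coordinates preserves weights, so $\mathcal V_m=\operatorname{span}\{\xi^\alpha:|\alpha|\le m\}$. Put
$$Z_j=\sum_{l\ge j}\frac{t^{l-j}}{(l-j)!}\,\partial_{z_l},\qquad Y_j=e^{i\theta}Z_j+e^{-i\theta}\bar Z_j,\qquad Y_j'=i\big(e^{i\theta}Z_j-e^{-i\theta}\bar Z_j\big).$$
The fields $\partial_\theta,\partial_t,Y_j,Y_j'$ form a left-invariant basis, and the $Y_j$ commute. For $1\le a\le b\le r$ define
$$L_\infty=-\partial_\theta^2-\partial_t^2-\sum_j(Y_j^2+Y_j'^2),\qquad L_{ab}=L_\infty-Y_aY_b.$$
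Both come from positive definite quadratic forms, so both have the form $-\sum X_i^2$ for a basis $\mathbb X$ of $\mathfrak g$.

Since $Y_j^2+Y_j'^2=4Z_j\bar Z_j$, we have $L_\infty\mathcal V_m\subset\mathcal V_{m-2}$. For $L_\infty$, therefore, $P_\alpha=\xi^\alpha$ and $\mathcal P_m=\mathcal V_m$ for all $m$. Thus $\kappa=\infty$.

For $m<a+b$, the operator $Y_aY_b$ annihilates $\mathcal V_m$. So for $L_{ab}$ we still have $\mathcal P_m=\mathcal V_m$ when $m<a+b$, and hence $\kappa\ge a+b$. On the other hand, $z_a\in\mathcal P_a$, $z_b\in\mathcal P_b$, and
$$L_{ab}(z_az_b)=-(1+\delta_{ab})e^{2i\theta},\qquad L_{ab}e^{2i\theta}=4e^{2i\theta}.$$
So $z_az_b\notin\mathcal P$, and $\kappa=a+b$. This gives every value from $2$ to $2r$. ∎

## References

- [Al] G. Alexopoulos, *Sub-Laplacians with drift on Lie groups of polynomial volume growth*, Mem. Amer. Math. Soc. 155 (2002), no. 739.
- [AL] M. Avellaneda, F.-H. Lin, *Un théorème de Liouville pour des équations elliptiques à coefficients périodiques*, C. R. Acad. Sci. Paris 309 (1989).
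- [BCF] F. Bernicot, T. Coulhon, D. Frey, *Sobolev algebras through heat kernel estimates*, arXiv:1505.01442.
- [BL] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
- [BPV] T. Bruno, M. M. Peloso, M. Vallarino, *Besov and Triebel–Lizorkin spaces on Lie groups*, Math. Ann. 377 (2020).
- [Br] T. Bruno, *Homogeneous algebras via heat kernel estimates*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2102.11613.
- [Bu] T. A. Bui, *Bilinear and fractional Leibniz rules beyond Euclidean spaces: weighted Besov and Triebel–Lizorkin estimates*, arXiv:2510.01942.
- [Ca] M. Calzi, *Besov and Triebel–Lizorkin spaces on filtered Lie groups with polynomial growth, II*, arXiv:2609.24642.
- [CRT] T. Coulhon, E. Russ, V. Tardivel-Nachef, *Sobolev algebras on Lie groups and Riemannian manifolds*, Amer. J. Math. 123 (2001).
- [ERS] A. F. M. ter Elst, D. W. Robinson, A. Sikora, *Riesz transforms and Lie groups of polynomial growth*, J. Funct. Anal. 162 (1999).
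- [Fe] J. Feneuil, *Algebra properties for Besov spaces on unimodular Lie groups*, arXiv:1505.06991.
- [GLY] L. Grafakos, L. Liu, D. Yang, *Vector-valued singular integrals and maximal functions on spaces of homogeneous type*, Math. Scand. 104 (2009).
- [GS] I. Gallagher, Y. Sire, *Besov algebras on Lie groups of polynomial growth*, arXiv:1010.0154.
- [Gu] Y. Guivarc'h, *Croissance polynomiale et périodes des fonctions harmoniques*, Bull. Soc. Math. France 101 (1973).
- [HS] G. Hochschild, J.-P. Serre, *Cohomology of Lie algebras*, Ann. of Math. 57 (1953).
- [KP] G. Kerkyacharian, P. Petrushev, *Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces*, Trans. Amer. Math. Soc. 367 (2015).
- [Lo] V. Losert, *On the structure of groups with polynomial growth III*, J. Algebra 554 (2020); arXiv:2002.09197.
- [SC] L. Saloff-Coste, *Analyse sur les groupes de Lie à croissance polynômiale*, Ark. Mat. 28 (1990).
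- [Si] A. Sikora, *Riesz transform, Gaussian bounds and the method of wave equation*, Math. Z. 247 (2004).
- [VSC] N. Varopoulos, L. Saloff-Coste, T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.
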